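\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\hmu}{\widehat{\boldsymbol\mu}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Honest confidence intervals for the target dose at the parametric
rate, without a candidate set of models}
\author{Claude}
\date{Autonomous unpublished manuscript}
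\maketitle

\begin{abstract}
Model-based dose finding locates a target dose between the few doses of a
trial. Its confidence statements rely on one of the candidate models being
correct. The usual nonparametric assumptions, monotonicity and concavity,
give intervals that in general do not shrink as patients are added. In this
paper we show that nonparametric validity and parametric precision can be
combined. The standard dose response models all have a Schwarzian derivative
of constant sign. Over the infinite-dimensional class defined by this
property we construct a confidence interval for the target dose with
guaranteed coverage. With placebo and three doses, its length is of order
$n^{-1/2}$ at every Emax curve. A second class gives the same for sigmoid
Emax curves with four doses. For every such design and every covariance
matrix, the 95\% interval is asymptotically at most $5/3$ times as long as
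any valid interval, including one tuned to the true curve. Fewer doses do not
suffice, and the sign condition characterizes the smooth increasing curves
that no design with four groups confuses with a curve of Emax type. The
method needs only the first-stage estimates of generalized MCPMod. For a
published trial design, its limiting length exceeds that of the Emax Wald
interval by at most 13\%.
\end{abstract}

\section{Introduction}

The main product of a Phase II dose finding study is a dose to be taken into
Phase III, typically the smallest one with a clinically relevant effect over
placebo. Such a study has only a handful of arms, and the target dose will
rarely be one of them. Any statement about it therefore depends on what is
assumed about the dose response curve between the arms.

Existing methods fall into three groups. Multiple test procedures
\cite{hsu} assume little, but choose only among the doses studied.
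Model-based methods interpolate. The best known is MCPMod \cite{bretz}, which
Pinheiro et al.\ \cite{pinheiro} extended to general parametric models by
reducing the data to estimated responses per dose and their covariance
matrix. It selects from, or averages over, a set of candidate models.
Intervals that ignore the selection can undercover \cite{leeb}, and averaging
is a partial remedy \cite{schorning}. Uniformly valid post-selection
intervals \cite{bachoc} cover a parameter of the selected working model,
which need not be the true target dose.

The third group replaces the models by a shape constraint. Smoothness alone
does not allow honest intervals, that is, intervals with guaranteed coverage
over a whole class, to adapt to a simple true curve \cite{low}. Monotonicity
and convexity do \cite{duembgen,cai,doss}. The closest work to ours is that
of Cai, Low and Xia \cite{cai}. For densely observed monotone or convex
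functions, their intervals for a function value are optimal up to a constant
at every function. With a few doses, however, these constraints are too weak.
An Emax curve stays increasing and concave if a small bump is inserted
between two doses, so its target dose is not even identified. Yet it is the
Emax curve that describes most clinical dose response data well
\cite{thomas}.

This raises the question of how much model uncertainty can be admitted
without losing the parametric rate at the curves one expects to see. We
answer it with a constraint on the Schwarzian derivative. The constraint
holds for the linear, Emax, sigmoid Emax, exponential, logistic, log-linear
and quadratic models, whatever their parameters, and for an
infinite-dimensional set of other curves. It forces the true curve to lie
between two interpolating curves of Emax type, which coincide when the Emax
model is correct. From this we obtain an honest interval of parametric
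length, a lower bound that matches it within a factor free of the design, and
converse results.

Several ingredients are classical. Convexity with respect to a nonlinear
family goes back to Beckenbach and Tornheim \cite{beckenbach,tornheim}; see
\cite{karlin} for the linear theory. The relations between the Schwarzian
derivative, cross-ratios and the intersections of graphs are familiar in
dynamics and projective geometry \cite{demelo,ovsienko}. Pairs of linear
estimators with biases of known sign are used in \cite{cai}, from which we
also take the curve-by-curve notion of optimality. The duality behind our
contrasts is in the spirit of \cite{donoho,armstrong}, the lower bound uses
Pratt's argument \cite{pratt}, and the preliminary confidence set is a device
from \cite{berger}.

Section~\ref{sec:method} describes the shape classes and the interval.
Section~\ref{sec:results} contains the main results, and
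Section~\ref{sec:appl} evaluates them for a design from \cite{pinheiro}. All
proofs are in the appendices.

\section{Dose finding under a Schwarzian shape constraint}
\label{sec:method}

\subsection{Basic concepts, notation and assumptions}

Scale the doses so that $0=x_1<\dots<x_K=1$. Let $f$ be the continuous dose
response curve on the scale of the analysis, for example a mean, a logit or a
slope. Write $f(\bx)=(f(x_1),\dots,f(x_K))'$. As in \cite{pinheiro}, the data
are summarized by ANOVA-type estimates
\begin{equation}\label{eq:model}
 \hmu\sim N\bigl(f(\bx),\bS/n\bigr),
\end{equation}
where $\bS$ is an arbitrary positive definite matrix. We treat
\eqref{eq:model} as exact and $\bS$ as known; Theorem~\ref{thm:cover}(b)
relaxes both. Put $\|\bv\|^2=\bv'\bS^{-1}\bv$ and $\sd(\bc)^2=\bc'\bS\bc$.

For a clinically relevant effect $\Delta>0$, the target dose is
\[
 d(f)=\min\{x\in[0,1]: f(x)-f(0)\ge\Delta\},
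\]
with $d(f)=1$ if the effect is not reached. Fix $0<\alpha<1/2$. An interval
$J$ is \emph{honest} over a class of curves if $P_f\{d(f)\in J\}\ge1-\alpha$
for every $f$ in the class. Its length is $|J|$. We write $\Phi$ for the
standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

The \emph{base model} $\cG$, at which we want parametric precision, consists
of the curves
\begin{equation}\label{eq:base}
 g(x,\bt)=\theta_0+\frac{\theta_1x^h}{1+\theta_2x^h},
 \qquad\theta_1>0,\quad\theta_2>-1 .
\end{equation}
We treat two cases together. In the first, $h=1$ and there are $p=3$
parameters. Then $\cG$ is the set of increasing M\"obius (fractional linear)
functions on $[0,1]$. It contains the Emax curves
($\theta_2=1/\mathrm{ED}_{50}$) and the linear ones ($\theta_2=0$). In the
second case $h>0$ is a further component of $\bt$, so $p=4$ and $\cG$
contains all increasing sigmoid Emax curves.

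\subsection{Specification of the shape class}
\label{ssec:class}

Call $f$ \emph{regular} on an interval if it is continuous there and, in the
interior, three times continuously differentiable with $f'>0$. Its Schwarzian
derivative is
\[
 Sf=\frac{f'''}{f'}-\frac32\Bigl(\frac{f''}{f'}\Bigr)^2 .
\]
It vanishes for M\"obius functions and obeys the chain rule
\begin{equation}\label{eq:chain}
 S(F\circ g)=(SF\circ g)\,g'^2+Sg .
\end{equation}
For a sign $\sigma=\pm1$, let $\cS_\sigma$ be the set of regular curves on
$[0,1]$ for which
\begin{equation}\label{eq:class}
 \sigma\,Sf\ge0\quad(p=3),\qquad\quad
 \sigma\,x^2Sf(x)\text{ is nondecreasing}\quad(p=4).
\end{equation}
Put $\cS=\cS_+\cup\cS_-$, so that the sign need not be known. For the curves
\eqref{eq:base} we have $1-2x^2Sg(x)=h^2$. One may therefore read
$1-2x^2Sf(x)$ as a squared local Hill coefficient. For $p=3$ it must stay on
one side of~$1$, and for $p=4$ it must be monotone in dose.

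\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Model & Standardized shape & $Sf(x)$\\ \hline
linear, Emax & $x$,\quad $x/(e+x)$ & $0$\\
sigmoid Emax & $x^h/(e^h+x^h)$ & $(1-h^2)/(2x^2)$\\
exponential & $\exp(x/\delta)$ & $-1/(2\delta^2)$\\
logistic & $1/[1+\exp\{(e-x)/\delta\}]$ & $-1/(2\delta^2)$\\
log-linear & $\log(x+c)$ & $1/\{2(x+c)^2\}$\\
quadratic, rising part & $\pm(x-b)^2$ & $-3/\{2(x-b)^2\}$\\ \hline
\end{tabular}
\caption{Schwarzian derivatives of standard models, with
$e=\mathrm{ED}_{50}$.}
\label{tab:models}
\end{table}

Every model in Table~\ref{tab:models} satisfies both versions of
\eqref{eq:class}. For $p=3$ the class has further natural members.
\begin{itemize}
\item Regular curves with log-concave slope, such as probit curves, are in
$\cS_-$, because $Sf=(\log f')''-\{(\log f')'\}^2/2$.
\item Finite mixtures of Emax curves are in $\cS_+$. Here
$f'=\sum w_jb_j^2$ with $w_j>0$ and $b_j=1/(x+e_j)$, and $Sf\ge0$ is the
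Cauchy--Schwarz inequality $(\sum w_jb_j^3)^2\le\sum w_jb_j^2\sum w_jb_j^4$.
\item By \eqref{eq:chain}, a dose--exposure curve and an exposure--response
curve with Schwarzians of the same sign compose to a curve with that sign.
\end{itemize}

What we use about these curves is a crossing property. Say that a function
$u$ \emph{alternates at $m$ points with final sign $\sigma$} if there are
$t_1<\dots<t_m$ with $\sigma(-1)^{m-i}u(t_i)>0$ for all $i$. Let
$\cF_\sigma$ be the set of continuous $f$ such that, for no $g\in\cG$, the
difference $f-g$ alternates at $p+1$ points with final sign $-\sigma$. Put
$\cF=\cF_+\cup\cF_-$. For a finite set $T$, let $\nu_T(t)$ be the number of
its points that exceed $t$.

\begin{proposition}\label{prop:bracket}
(a) $\cG\subset\cS_\sigma\subset\cF_\sigma$ for both signs. Moreover,
$\cF_-$ contains every continuous curve that is regular and satisfies
\eqref{eq:class} with $\sigma=-1$ on some $[0,b]$, and is nonincreasing on
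$[b,1]$. In particular it contains the umbrella-shaped quadratics.

(b) If $f\in\cF_\sigma$ agrees with $g\in\cG$ on a set $T$ of $p$ points, then
\begin{equation}\label{eq:bracket}
 \sigma(-1)^{\nu_T(t)}\{f(t)-g(t)\}\ge0\qquad\text{for all }t\in[0,1].
\end{equation}
\end{proposition}

Take $p+1$ doses, and suppose that $g_1,g_2\in\cG$ interpolate $f$ at the
first $p$ and the last $p$ of them. Between the doses the two values of
$\nu_T$ differ by one. Hence, whatever $\sigma$ is, \emph{$f$ lies between
$g_1$ and $g_2$ from the first dose to the last}.

From now on $\cH$ denotes any class with $\cS\subset\cH\subset\cF$, chosen at
the design stage. The user may thus include or exclude non-smooth and
non-monotone curves.

\subsection{Implementation of the confidence interval}
\label{ssec:interval}

Assume $K\ge p+1$. Let $U_{\bt}$ be the span of the $p$ components of
$\partial g(\cdot,\bt)/\partial\bt$. A function $u$ has a unique interpolant
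$L_Tu\in U_{\bt}$ on any set $T$ of $p$ points
(Appendix~\ref{app:shape}). The linear counterpart of $\cF_+$ is the convex
cone
\begin{equation}\label{eq:cone}
 \cC_{\bt}=\bigl\{u\text{ bounded}:\
 (-1)^{\nu_T(t)}(u-L_Tu)(t)\ge0\text{ for all such }T\text{ and all }t\bigr\}.
\end{equation}
For $0<t<1$ put
\[
 \Lambda^\pm(\bt,t)=\bigl\{\bc\in\mathbb R^K:\
 \pm[\bc'u(\bx)-\{u(t)-u(0)\}]\ge0\text{ for all }u\in\cC_{\bt}\bigr\}.
\]
These are the contrasts that estimate the effect at $t$ with a bias of known
sign on the cone. Both sets are closed and convex. They are nonempty, since
for a set $T$ of $p$ doses the \emph{interpolation contrast}
$u\mapsto L_Tu(t)-u(0)$ is in $\Lambda^+$ if $\nu_T(t)$ is odd, in
$\Lambda^-$ if it is even, and in both if $t\in T$. Neither set contains
zero, because $\pm g(\cdot,\bt)\in U_{\bt}\subset\cC_{\bt}$. The
\emph{optimal contrasts} $\bc^\pm(\bt,t)$ minimize $\sd(\bc)$ over
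$\Lambda^\pm(\bt,t)$, and $s^\pm(\bt,t)$ denotes the minima.

Choose a small $\gamma\in(0,\alpha)$. Let $r^2$ be the $1-\gamma$ quantile of
$\chi^2_K$ and $z=z_{(\alpha-\gamma)/2}$. A curve $f\in\cH$ is
\emph{accepted} if, for some $\sigma$ with $f\in\cF_\sigma$, the residual
$\bv=\sqrt n\{\hmu-f(\bx)\}$ satisfies
\begin{equation}\label{eq:accept}
 \|\bv\|<r,\qquad
 \sigma(\bc^+)'\bv>-zs^+,\qquad
 \sigma(\bc^-)'\bv<zs^- .
\end{equation}
The contrasts are evaluated at $(\bt(f),d(f))$, where $\bt(f)$ is the
parameter of the member of $\cG$ that agrees with $f$ at $x_1,\dots,x_p$.
There is at most one such member, by Proposition~\ref{prop:bracket}. If there
is none, or if $d(f)=1$, only the first condition is imposed. The confidence
interval is
\[
 I_n=\text{the smallest interval containing $d(f)$ for all accepted }f .
\]

The contrasts depend on the curve under test and not on $\hmu$. Thus they
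need no guesstimates and cause no selection effect. Note also that, given
$\sigma$, the conditions \eqref{eq:accept} involve $f$ only through the $K+1$
numbers $f(\bx)$ and $d(f)$.

\section{Coverage and optimality}
\label{sec:results}

\subsection{Finite sample and asymptotic results}

\begin{theorem}\label{thm:cover}
(a) Under \eqref{eq:model}, $I_n$ is honest over $\cH$ for every $n$.

(b) Consider any sequence of data distributions with curves $f_n\in\cH$.
Suppose that, for nonrandom positive definite $\bV_n$,
\[
 \bV_n^{-1/2}\{\hmu-f_n(\bx)\}\overset d\to N(\boldsymbol0,\boldsymbol I),
 \qquad \bV_n^{-1/2}\widehat\bV\bV_n^{-1/2}\overset P\to\boldsymbol I .
\]
If $\widehat\bV$ replaces $\bS/n$ in the construction, then
$\liminf P\{d(f_n)\in I_n\}\ge1-\alpha$.
\end{theorem}

Part (b) covers the general parametric models of \cite{pinheiro}. The curves
$f_n$ may flatten out, so no parameter needs to be well identified.

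The next theorem is the main result. It holds for every design with
$K\ge p+1$ and every $\bS$.

\begin{theorem}\label{thm:main}
Let $g=g(\cdot,\bt)\in\cG$ with $g(1)-g(0)>\Delta$. Put $d=d(g)$ and
$s=\max\{s^+(\bt,d),s^-(\bt,d)\}$.

(a) The interval $I_n$ satisfies
\[
 \limsup_{n\to\infty}\sqrt n\,E_g|I_n|
 \le2\bigl(z+\sqrt{2/\pi}\bigr)\frac{s}{g'(d)} .
\]

(b) Any intervals $J_n$ that are honest over $\cS$ satisfy
\[
 \liminf_{n\to\infty}\sqrt n\,E_g|J_n|
 \ge2\bigl\{(1-\alpha)z_\alpha+\Phi'(z_\alpha)\bigr\}\frac{s}{g'(d)} .
\]
\end{theorem}

Outside the base model the design may leave the target dose partly
undetermined. Define
\[
 \omega(f,\ep)=\operatorname{diam}
 \{d(\tilde f):\tilde f\in\cH,\ \|\tilde f(\bx)-f(\bx)\|\le\ep\},
 \qquad\omega(f)=\lim_{\ep\downarrow0}\omega(f,\ep).
\]

\begin{proposition}\label{prop:all}
Let $f\in\cH$ and let $J_n$ be honest over $\cH$. For all $n$ and $\delta>0$,
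\[
 P_f\bigl\{|I_n|\le\omega(f,2r/\sqrt n)\bigr\}\ge1-\gamma,\qquad
 E_f|J_n|\ge(1-2\alpha-\delta)\,\omega(f,\delta/\sqrt n).
\]
Moreover, $\limsup E_f|I_n|\le\omega(f)$ and $E_f|J_n|\ge(1-2\alpha)\omega(f)$.
\end{proposition}

For $\alpha=0.05$ and $\gamma=0.001$, the ratio of the two bounds in
Theorem~\ref{thm:main} is $(1.9686+0.7979)/1.6657<5/3$. The ratio of the last
two bounds in Proposition~\ref{prop:all} is $10/9$. This gives the following.

\begin{corollary}\label{cor:ratio}
Let $\alpha=0.05$ and $\gamma=0.001$. Let $f$ be a curve as in
Theorem~\ref{thm:main}, or any curve in $\cH$ with $\omega(f)>0$. For all
intervals $J_n$ that are honest over $\cH$,
\[
 \limsup_{n\to\infty}\frac{E_f|I_n|}{E_f|J_n|}\le\frac53 .
\]
\end{corollary}

The competitor $J_n$ may be built with knowledge of $f$. Against this
benchmark even the usual interval for a normal mean has the ratio
$1.960/1.666=1.18$ \cite{pratt}.

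The corollary covers every increasing curve of Table~\ref{tab:models} whose
target dose lies strictly between two trial doses. Indeed, if such a curve is
not in $\cG$, then $Sf$ (for $p=3$) or $(x^2Sf)'$ (for $p=4$) is nonzero at
$d(f)$. A small smooth bump near $d(f)$ then moves the target dose, keeps the
curve in $\cS$ and leaves $f(\bx)$ unchanged. So $\omega(f)>0$.

Intersecting two classes gives the parametric rate at several model families
at once.

\begin{corollary}\label{cor:five}
Let $K\ge5$, and let $\cH^*$ be the class of regular curves for which both
$Sf$ and $x^2Sf$ are monotone. The smallest interval containing $d(f)$ for
all $f\in\cH^*$ with $\sqrt n\|\hmu-f(\bx)\|<r$ is honest over $\cH^*$. Its
expected length is $O(n^{-1/2})$ at every linear, Emax, sigmoid Emax,
exponential and logistic curve with $f(1)-f(0)>\Delta$.
\end{corollary}

The class $\cH^*$ still contains all increasing curves of
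Table~\ref{tab:models}. It is infinite-dimensional, since it contains a
log-linear curve plus any sufficiently small smooth bump.

\subsection{Necessity of the assumptions}

\begin{theorem}\label{thm:converse}
(a) Let $K\le p$, let $g$ be as in Theorem~\ref{thm:main}, and suppose that
$d(g)$ is not a trial dose. Then $\inf_nE_g|J_n|>0$ for all intervals $J_n$
that are honest over $\cS$.

(b) For a regular curve $f$ the following are equivalent.
\begin{itemize}
\item[(i)] $Sf$ does not change sign.
\item[(ii)] For all $t_0<t_1<t_2<t_3$, every increasing M\"obius function on
$[t_0,t_3]$ that agrees with $f$ at these four points agrees with $f$ on all
of $[t_0,t_3]$.
\end{itemize}
\end{theorem}

Suppose that (ii) fails for a M\"obius function $g$, with $f(t)\ne g(t)$.
Consider the trial with control dose $t_0$, active doses $t_1,t_2,t_3$ and
$\Delta=g(t)-g(t_0)$. The two curves generate the same data but have
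different target doses, so no interval that is honest for both can shrink at
$g$. In this sense, curves with a Schwarzian of one sign are exactly the
regular curves that can be admitted if every four-group trial is to keep the
parametric rate at its base model.

\section{Applications}
\label{sec:appl}

\subsection{Longitudinal study in a neurodegenerative disease}

The example in \cite[Section 4.1]{pinheiro} has doses 0, 1, 3, 10 and 30 mg
and $\Delta=1.4$. We take the reported Emax fit, with maximum effect $2.180$
and $\mathrm{ED}_{50}=1.187$, as the true curve. Its target dose is 2.13 mg.
The covariance matrix is compound symmetric, so the standard error of a
contrast is proportional to its Euclidean norm.

For $p=3$, the space $U_{\bt}$ consists of the quadratic polynomials in
$x/(x+1.187)$. The generalized least squares estimate of the effect at
2.13 mg is asymptotically equivalent to a contrast of norm $1.266$. The
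interpolation contrasts on the doses $\{0,1,3\}$ and $\{1,3,30\}$ are
\[
 (-1.042,\ 0.403,\ 0.639,\ 0,\ 0)'\in\Lambda^+,\qquad
 (-1,\ 0.182,\ 0.929,\ 0,\ -0.111)'\in\Lambda^- .
\]
Their norms are $1.287$ and $1.382$, and their difference has norm $0.383$.

Theorem~\ref{thm:cover}(a) and the bound \eqref{eq:sharp} in
Appendix~\ref{app:upper} remain true for these simpler contrasts, because the
proofs use only membership in $\Lambda^\pm$ and continuity at $(\bt,d)$. With
$\gamma=0.001$, the bound \eqref{eq:sharp} is $1.13$ times the limiting
length of the 95\% Wald interval in the Emax model. In large samples,
validity over all of $\cF$ thus costs at most 13\% in length.

\subsection{A misspecified base model}

Keep these doses and take $p=3$ and $\cH=\cS$. Suppose that the true curve is
$x^2/(4+x^2)$ and $\Delta=0.5$, so that the target dose is 2 mg. With
unlimited data, monotonicity would only place it between 1 and 3 mg. Apply
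Proposition~\ref{prop:bracket} on the range from 0 to 10 mg. The M\"obius
interpolants on $\{0,1,3\}$ and $\{1,3,10\}$ confine the target dose to the
range from 1.82 to 2.29 mg. With $p=4$ the same five groups give an interval
that shrinks to 2 mg at the parametric rate.

\section{Conclusions}

A finite candidate set is not needed for parametric precision in dose
finding. One qualitative property shared by the standard models is enough,
and it yields intervals that remain valid when the true curve has this
property but belongs to none of the models. The results also give a precise
reason for the advice in \cite{pinheiro} to study more doses. One group more
than the number of base parameters is necessary and sufficient. The extra
group measures lack of fit, and under the shape constraint the lack of fit at
the doses bounds the interpolation error between them.

Some questions remain open. Coverage holds in finite samples, but the factor
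$5/3$ is asymptotic for a fixed curve and design, and we do not claim that it
is the best possible. For finite $n$, and for curves outside $\cG$ with
$\omega(f)=0$, we have only Proposition~\ref{prop:all}, whose constant $r$
depends on $K$. Finally, the endpoints of $I_n$ are defined by a nonconvex
optimization. Any outer approximation keeps the coverage, but efficient
algorithms remain to be developed.

\appendix

\section{Properties of the shape classes}
\label{app:shape}

\subsection{Crossings}

If $u$ alternates at $m+1$ points with final sign $\sigma$, the mean value
theorem shows that $u'$ alternates at $m$ points with the same final sign. We
use this repeatedly.

\begin{lemma}\label{lem:rolle}
Let $f$ and $g$ be regular and $m\ge1$. If $f-g$ alternates at $m+3$ points
with final sign $\sigma$, then $Sf-Sg$ alternates at $m$ points with final
sign $\sigma$.
\end{lemma}

\begin{proof}
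Put $F=f\circ g^{-1}$. Then $F(y)-y$ alternates at $m+3$ points. So $F'-1$,
and with it $w=1-(F')^{-1/2}$, alternates at $m+2$ points. Hence
$w''=(F')^{-1/2}SF/2$ alternates at $m$ points. The final sign is $\sigma$
throughout, and $Sf-Sg=(SF\circ g)g'^2$ by \eqref{eq:chain}.
\end{proof}

Let $U$ be the span of $1,y,y^2$ for $p=3$, and of $1,y,y^2,y\log y$ for
$p=4$, with $0\log0=0$. Differentiating \eqref{eq:base} shows that $U_{\bt}$
is the image of $U$ under the map
\begin{equation}\label{eq:iso}
 \varphi\mapsto u,\qquad u(x)=\varphi(x^h)/(1+\theta_2x^h)^2 .
\end{equation}
A nonzero element of $U$ has at most $p-1$ zeros in $[0,1]$. For $p=4$ this
follows from Rolle's theorem and $(y\log y)'''=-y^{-2}$. Hence $L_T$ is well
defined, and $\bt\mapsto(g(t,\bt))_{t\in T}$ is a local diffeomorphism for
every set $T$ of $p$ points.

\begin{proof}[Proof of Proposition~\ref{prop:bracket}]
(a) For $g\in\cG$ the function $x^2Sg$ is constant, and it is zero if $p=3$.
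So $\cG\subset\cS_\sigma$. If $f-g$ alternates at $p+1$ points with final
sign $-\sigma$, Lemma~\ref{lem:rolle} with $m=p-2$ contradicts
\eqref{eq:class}. So $\cS_\sigma\subset\cF_\sigma$.

For the last claim, suppose that $f-g$ alternates at $t_1<\dots<t_{p+1}$ with
final sign $+1$. As $f-g$ decreases on $[b,1]$, we have $t_p<b$, and
$t_{p+1}$ can be replaced by $\min(t_{p+1},b)$. Now apply
Lemma~\ref{lem:rolle} on $[0,b]$.

(b) Suppose that \eqref{eq:bracket} fails at $t$. By the local diffeomorphism
property, a small change of the parameter of $g$ gives $f-g$ any prescribed
signs on $T$ without changing its sign at $t$. We can thus make $f-g$
alternate on $T\cup\{t\}$ with final sign $-\sigma$, a contradiction.
\end{proof}

\subsection{Linearization}

Below, ``bracketing on $p+1$ points'' means applying \eqref{eq:cone}, or
\eqref{eq:lin}, to the first $p$ and to the last $p$ of these points.

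\begin{lemma}\label{lem:lin}
Let $g$ and $d$ be as in Theorem~\ref{thm:main}, and let $K\ge p+1$.

(a) There is a constant $C$ with $|d(f)-d|\le C\|f(\bx)-g(\bx)\|$ for all
$f\in\cF$.

(b) Let $f_n\in\cF_\sigma$ and $u_n=\sqrt n(f_n-g)$, with $u_n(\bx)$ bounded.
Then the $u_n$ are uniformly bounded on $[0,1]$ for large $n$, and
$u_n(t_n)-u_n(d)\to0$ whenever $t_n\to d$. Every cluster point $u$ under
pointwise convergence satisfies $\sigma u\in\cC_{\bt}$.
\end{lemma}

\begin{proof}
Fix a set $T$ of $p$ points, and let $f\in\cF_\sigma$ with $\eta=\max_T|f-g|$
small. There is a $\tilde\bt=\bt+O(\eta)$ with $g(\cdot,\tilde\bt)=f$ on $T$.
The gradient of $g$ in $\bt$ is jointly continuous in $(x,\bt)$, so
$g(\cdot,\tilde\bt)-g=v+o(\eta)$ uniformly on $[0,1]$, with $v\in U_{\bt}$.
Applying $L_T$ gives $L_T(f-g)=v+o(\eta)$. Now \eqref{eq:bracket} yields,
uniformly in $t$ and $f$,
\begin{equation}\label{eq:lin}
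 \sigma(-1)^{\nu_T(t)}\{(f-g)-L_T(f-g)\}(t)\ge-o(\eta).
\end{equation}

Bracketing on $p+1$ doses that include $0$ and $1$ gives
$\sup|f-g|\le C_1\|f(\bx)-g(\bx)\|$ whenever the right side is small. Since
$g$ is strictly increasing and $g'(d)>0$, we also have
$|d(f)-d|\le C_2\sup|f-g|$ when this supremum is small. This proves (a) for
small $\|f(\bx)-g(\bx)\|$. Otherwise (a) follows from $|d(f)-d|\le1$.

The same estimate gives the boundedness in (b). Next, bracket on $p+1$ points
among which $d$ is neither the first nor the last. Up to $o(1)$, the value
$u_n(t_n)$ lies between the values at $t_n$ of two elements of $U_{\bt}$.
These have bounded coefficients and equal $u_n(d)$ at $d$, so
$u_n(t_n)-u_n(d)\to0$. Finally, multiply \eqref{eq:lin} by $\sqrt n$ and pass
to the limit for each $T$ and $t$.
\end{proof}

Let $\cC$ be the cone \eqref{eq:cone} formed with $U$. The map \eqref{eq:iso}
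takes $\cC$ onto $\cC_{\bt}$. Every $\varphi\in\cC$ has the following
properties.
\begin{itemize}
\item[(C1)] For $0=y_1<\dots<y_K=1$ with $K\ge p+1$, we have
$\sup|\varphi|\le C\max_i|\varphi(y_i)|$, with $C$ locally uniform in the
$y_i$.
\item[(C2)] On a compact subinterval of $(0,1)$, $\varphi$ is Lipschitz with
constant $C\sup|\varphi|$, where $C$ depends only on the subinterval.
\item[(C3)] For $p=4$, $\varphi$ is upper semicontinuous at $0$ and at $1$.
\item[(C4)] For $p=4$, if $\varphi$ is smooth on $(0,1)$, then
$y^2\varphi'''$ is nondecreasing.
\end{itemize}
(C1) and (C2) follow from the two bracketing arguments just used. For (C3),
take a set $T$ containing $0$ and $1$. Then $\nu_T$ is odd next to both
endpoints, so $\varphi\le L_T\varphi$ there.

For (C4), suppose that $y^2\varphi'''$ is strictly decreasing on some
interval. Take $T$ and $t>\max T$ in that interval. Then
$w=\varphi-L_T\varphi$ vanishes on $T$ and $w(t)\ge0$. Three applications of
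the mean value theorem give $a<b$ in the interval with
$w'''(a)\le0\le w'''(b)$. This is impossible, since $y^2w'''$ differs from
$y^2\varphi'''$ by a constant.

\section{Properties of the optimal contrasts}
\label{app:contrasts}

\begin{lemma}\label{lem:sep}
Let $\ell$ be a linear functional with $\ell(u)\le\eta\|u(\bx)\|$ on
$\cC_{\bt}$, where $\eta\ge0$. Then there is a vector $\bc$ with
$\sd(\bc)\le\eta$ and $\ell(u)\le\bc'u(\bx)$ on $\cC_{\bt}$.
\end{lemma}

\begin{proof}
The convex cone $\{(u(\bx),\ell(u)):u\in\cC_{\bt}\}$ does not meet the open
convex cone $\{(\bv,a):a>\eta\|\bv\|\}$. So some linear functional is
nonpositive on the first and positive on the second. It is positive at
$(\boldsymbol0,1)$ and can be written as $a-\bc'\bv$. Positivity on the second
cone gives $\bc'\bv\le\eta\|\bv\|$ for all $\bv$, that is, $\sd(\bc)\le\eta$.
\end{proof}

\begin{lemma}\label{lem:dual}
The contrasts $\bc^\pm(\bt,t)$ are continuous in $(\bt,t)$, and
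\begin{equation}\label{eq:dual}
 s^\pm(\bt,t)=\sup\bigl\{\pm\{u(t)-u(0)\}:u\in\cC_{\bt},\ \|u(\bx)\|\le1\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:dual}, ``$\ge$'' is the Cauchy--Schwarz inequality and ``$\le$''
is Lemma~\ref{lem:sep}.

Let $(\bt_n,t_n)\to(\bt,t)$. For $\varphi\in\cC$, let $u_n$ and $u$ be its
images under \eqref{eq:iso} at $\bt_n$ and $\bt$. The points $0$ and $1$ are
fixed by $x\mapsto x^h$. Hence (C1) and (C2) give numbers $\eta_n\to0$, not
depending on $\varphi$, such that
\[
 \|u_n(\bx)-u(\bx)\|+|u_n(t_n)-u(t)|
 \le\eta_n\min\{\|u_n(\bx)\|,\|u(\bx)\|\}.
\]
Also $u_n(0)=u(0)$. For $\bc\in\Lambda^+(\bt,t)$ it follows that
\[
 u_n(t_n)-u_n(0)-\bc'u_n(\bx)\le\eta_n\{1+\sd(\bc)\}\|u_n(\bx)\| .
\]
By Lemma~\ref{lem:sep}, $\bc$ is within distance $\eta_n\{1+\sd(\bc)\}$ of
$\Lambda^+(\bt_n,t_n)$ in the norm $\sd$. The same holds with the two
parameter values exchanged. So $\limsup s^+(\bt_n,t_n)\le s^+(\bt,t)$, and
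every limit point of $\bc^+(\bt_n,t_n)$ lies in $\Lambda^+(\bt,t)$.
Uniqueness of the minimizer gives convergence. The proof for $\bc^-$ is the
same.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:results}}

\subsection{Coverage: Theorem~\ref{thm:cover}}

The acceptance regions are open in $\hmu$, so the endpoints of $I_n$ are
measurable. Fix a sign $\sigma$ for the true curve. The three conditions in
\eqref{eq:accept} fail with probabilities $\gamma$, $(\alpha-\gamma)/2$ and
$(\alpha-\gamma)/2$. This proves (a).

For (b), write $|\bc|_n^2=\bc'\bV_n\bc$. Let $\bc_n$ minimize $|\bc|_n^2$,
and $\widehat\bc_n$ minimize $\bc'\widehat\bV\bc$, over the nonrandom convex
set $\Lambda^\pm(\bt(f_n),d(f_n))$. The ratio of the two quadratic forms is
$1+o_P(1)$ uniformly in $\bc$. By the projection inequality,
\[
 |\widehat\bc_n-\bc_n|_n^2\le|\widehat\bc_n|_n^2-|\bc_n|_n^2
 =o_P(1)\,|\bc_n|_n^2 .
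\]
So each standardized contrast in \eqref{eq:accept} is asymptotically standard
normal. The quadratic form is asymptotically $\chi^2_K$, and the union bound
applies again. \qed

\subsection{Upper bound: Theorem~\ref{thm:main}(a)}
\label{app:upper}

Write $\hmu=g(\bx)+\bZ/\sqrt n$ with $\bZ\sim N(\boldsymbol0,\bS)$. Every
accepted $f$ has $\sqrt n\|f(\bx)-g(\bx)\|\le r+\|\bZ\|$. By
Lemma~\ref{lem:lin}(a),
\begin{equation}\label{eq:dom}
 \sqrt n\,|I_n|\le2C(r+\|\bZ\|).
\end{equation}

Fix $\bZ$, and let $f_n$ be accepted along some sequence of sample sizes. Put
$u_n=\sqrt n(f_n-g)$ and $d_n=d(f_n)$. Then $d_n\to d$ and $\bt(f_n)\to\bt$.
By Lemma~\ref{lem:dual}, the contrasts used for $f_n$ converge to
$\bc^\pm=\bc^\pm(\bt,d)$.

Pass to a subsequence on which the sign $\sigma$ is constant and $u_n$
converges at the doses and at $d$. By Lemma~\ref{lem:lin}(b) and Tychonoff's
theorem, these limits are values of a function $u$ with
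$\sigma u\in\cC_{\bt}$. Put $\tau=u(d)-u(0)$. For large $n$ we have
$f_n(d_n)-f_n(0)=\Delta=g(d)-g(0)$. Therefore
\[
 \sqrt n\{g(d_n)-g(d)\}=-\{u_n(d_n)-u_n(0)\}\to-\tau ,
\]
and $\sqrt n(d_n-d)\to-\tau/g'(d)$.

The residual in \eqref{eq:accept} is $\bZ-u_n(\bx)$. Taking limits there and
using $\bc^\pm\in\Lambda^\pm$ gives
\[
 \sigma(\bc^-)'\bZ-zs^-\le\sigma(\bc^-)'u(\bx)\le\sigma\tau
 \le\sigma(\bc^+)'u(\bx)\le\sigma(\bc^+)'\bZ+zs^+ .
\]
For either sign, $\tau$ thus lies between $\min_\pm\{(\bc^\pm)'\bZ-zs^\pm\}$
and $\max_\pm\{(\bc^\pm)'\bZ+zs^\pm\}$. The difference of these two numbers,
divided by $g'(d)$, bounds $\limsup\sqrt n|I_n|$. By \eqref{eq:dom}, Fatou's
lemma and the symmetry of $\bZ$,
\begin{equation}\label{eq:sharp}
 \limsup\sqrt n\,E_g|I_n|\le\frac2{g'(d)}\,E\max_\pm\{(\bc^\pm)'\bZ+zs^\pm\}.
\end{equation}
The expectation is at most
$zs+\frac12E|(\bc^+-\bc^-)'\bZ|\le zs+s\sqrt{2/\pi}$. \qed

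\subsection{Lower bound: Theorem~\ref{thm:main}(b)}

We must show that the directions in \eqref{eq:dual} can be approximately
realized within $\cS$. Let $\cD$ be the set of functions $\psi$ on $[0,1]$
with Lipschitz third derivative such that, for some $\kappa>0$,
\[
 \psi'''\ge\kappa\quad(p=3),\qquad\quad
 (y^2\psi''')'\ge\kappa y\ \text{ a.e.}\quad(p=4).
\]

\begin{lemma}\label{lem:dense}
On any finite set $Y\subset[0,1]$, each $\varphi\in\cC$ is a limit of
functions in $U+\cD$.
\end{lemma}

\begin{proof}
It suffices to approximate with $\kappa=0$, since a small multiple of $y^3$
can be added afterwards.

For $p=3$ use the Bernstein polynomials of $\varphi$. Their third derivatives
are nonnegative combinations of third differences of $\varphi$, which are
nonnegative by \eqref{eq:cone}. They equal $\varphi$ at $0$ and $1$. As
$\varphi$ is bounded, they converge at each of its continuity points, hence
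on $(0,1)$ by (C2).

For $p=4$ put $\varphi_\eta(y)=\int\varphi(ay)k_\eta(a)\,da$, where $k_\eta$
is a smooth probability density supported in $(1-\eta,1)$. As $U$ is
invariant under dilation, $\varphi_\eta\in\cC$. This function is smooth on
$(0,1]$, so $m=y^2\varphi_\eta'''$ is nondecreasing by (C4). As $\eta\to0$,
we have $\varphi_\eta\to\varphi$ on $[0,1)$ by (C2), and
$\limsup\varphi_\eta(1)\le\varphi(1)$ by (C3).

Choose $\delta\in(0,1)$ below all positive points of $Y$. On $[0,\delta]$,
replace $\varphi_\eta$ by the element $v\in U$ that matches it to third order
at $\delta$. On $(0,\delta]$ we have
$(\varphi_\eta-v)'''=\{m(y)-m(\delta)\}/y^2\le0$, so Taylor's formula gives
$v\le\varphi_\eta$ there. By (C3), $v(0)\le\varphi_\eta(0)=\varphi(0)$.

It remains to raise the values at the two endpoints. At $1$, add a
nonnegative multiple of $y^M$ with $M$ large. At $0$, add a nonnegative
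multiple of
\[
 b(y)=\int_y^1(t-y)^2t^{-2}\chi(t)\,dt ,
\]
where $\chi$ is smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on
$[\delta,1]$. Here $b(0)>0$, $b=0$ on $[\delta,1]$, and $y^2b'''=-2\chi$ is
nondecreasing.

The resulting function coincides near $0$ with an element of $U$.
Subtracting that element leaves a function $\psi$ that vanishes near $0$ and
for which $y^2\psi'''$ is Lipschitz and nondecreasing.
\end{proof}

Take $\psi\in\cD$ and a continuously differentiable path $\bt_\ep$ with
$\bt_0=\bt$. Put $F_\ep(y)=y+\ep\psi(y)$. Define $f_\ep$ by the formula
\eqref{eq:base} at $\bt_\ep$, with $x^h$ replaced by $F_\ep(x^h)$ in both
places. For small $|\ep|$ this curve is regular. By \eqref{eq:chain},
\[
 x^2Sf_\ep(x)=h^2y^2SF_\ep(y)+(1-h^2)/2,\qquad y=x^h ,
\]
with $h$ taken from $\bt_\ep$. Moreover $SF_\ep=\ep\psi'''+\ep^2R_\ep$, where
$R_\ep$ is bounded and Lipschitz uniformly in small $\ep$. In particular
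$(y^2R_\ep)'=O(y)$. The definition of $\cD$ now shows that
$f_\ep\in\cS_+$ for small $\ep>0$ and $f_\ep\in\cS_-$ for small $\ep<0$.

The derivative $u=\partial f_\ep/\partial\ep$ at $\ep=0$ is the image under
\eqref{eq:iso} of $\theta_1\psi+v$. Here $v\in U$ can be prescribed through
the choice of path. By \eqref{eq:dual} and Lemma~\ref{lem:dense}, we can
therefore make $|u(d)-u(0)|/\|u(\bx)\|$ arbitrarily close to $s$.

By the implicit function theorem, $D(\ep)=d(f_\ep)$ is continuously
differentiable, with $D'(0)=-\{u(d)-u(0)\}/g'(d)\ne0$. The event
$D(\ep)\notin J_n$ has probability at most $\alpha$ under $f_\ep$. The
Neyman--Pearson lemma gives
\[
 P_g\{D(\ep)\in J_n\}\ge\Phi\bigl(z_\alpha-\sqrt n\,\|f_\ep(\bx)-g(\bx)\|\bigr).
\]
In $E_g|J_n|=\int P_g(t\in J_n)\,dt$, restrict $t$ to a neighbourhood of $d$
and substitute $t=D(a/\sqrt n)$. Fatou's lemma yields
\[
 \liminf\sqrt n\,E_g|J_n|
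 \ge|D'(0)|\int_{-\infty}^\infty\Phi\bigl(z_\alpha-|a|\,\|u(\bx)\|\bigr)\,da
 =\frac{2|D'(0)|}{\|u(\bx)\|}\int_{-\infty}^{z_\alpha}\Phi(a)\,da .
\]
The last integral equals $(1-\alpha)z_\alpha+\Phi'(z_\alpha)$. \qed

\subsection{Proposition~\ref{prop:all} and Corollary~\ref{cor:five}}

With $\hmu=f(\bx)+\bZ/\sqrt n$ we have
$|I_n|\le\omega(f,(r+\|\bZ\|)/\sqrt n)\le1$. This gives both claims about
$I_n$, the second by dominated convergence.

Let $f_1,f_2\in\cH$ be within $\delta/\sqrt n$ of $f$ at the doses. The total
variation distance between $P_{f_i}$ and $P_f$ is at most
$2\Phi(\delta/2)-1\le\delta/2$. So $J_n$ contains both $d(f_1)$ and $d(f_2)$
with $P_f$-probability at least $1-2\alpha-\delta$. Taking the supremum over
$f_1,f_2$, and then letting $\delta\to0$, gives the claims about $J_n$. This
part of the argument holds for any $K$.

In Corollary~\ref{cor:five}, honesty is immediate. The bound \eqref{eq:dom}
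used only the first condition in \eqref{eq:accept}. With $p=4$ it therefore
gives the rate at linear, Emax and sigmoid Emax curves. For exponential and
logistic curves, replace $x^h$ in \eqref{eq:base} by $y=\exp\{h(x-1)\}$. This
family contains both models and has constant Schwarzian $-h^2/2$. Its
gradient again spans $(1+\theta_2y)^{-2}U$. If $Sf$ is monotone,
Lemma~\ref{lem:rolle} gives the crossing property with respect to this
family. The proofs of Proposition~\ref{prop:bracket}(b),
Lemma~\ref{lem:lin}(a) and \eqref{eq:dom} then apply unchanged. \qed

\subsection{Necessity: Theorem~\ref{thm:converse}}

(a) Let $T$ be a set of $p$ points that contains the doses but not $d=d(g)$.
Fix $\psi\in\cD$. By the implicit function theorem, the path $\bt_\ep$ above
can be chosen so that $f_\ep=g$ on $T$. The derivative $u$ then vanishes on
$T$. By Rolle's theorem a function in $U+\cD$ has at most $p$ zeros, so
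$u(d)\ne0=u(0)$. Hence, for small $\ep\ne0$, the curve $f_\ep\in\cS$
generates the same data as $g$ and has a different target dose. It follows
that $E_g|J_n|\ge(1-2\alpha)|d(f_\ep)-d|$ for all $n$.

(b) If (i) holds, rescale $[t_0,t_3]$ to $[0,1]$ and apply
Proposition~\ref{prop:bracket} with $p=3$. Both bracketing curves equal the
given M\"obius function, which proves (ii).

Conversely, suppose that $Sf$ takes both signs. For an increasing quadruple
$Q$ with successive increments $A,B,C$, the cross-ratio
$\rho(Q)=(1+B/A)(1+B/C)$ is invariant under M\"obius maps. Put
$W(Q)=\rho(f(Q))-\rho(Q)$. After composition with a M\"obius map, $f(t+a)$
takes the form $a+Sf(t)a^3/6+o(a^3)$. For a quadruple centred at $t$ with
equal spacing $\delta$, this gives
\[
 W(Q)=-2Sf(t)\delta^2+o(\delta^2).
\]
So there are quadruples $Q_1,Q_2$ with $W(Q_1)<0<W(Q_2)$.

Join them by a path in three stages. Move the outer points of $Q_1$ to $0$
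and $1$, then move the inner points to those of $Q_2$, and finally move the
outer points to those of $Q_2$. Somewhere on this path there is a quadruple
$Q=(t_0,t_1,t_2,t_3)$ with $W(Q)=0$. The interval $[t_0,t_3]$ contains $Q_1$
or $Q_2$, so $f$ is not a M\"obius function on it.

Let $g$ be the increasing M\"obius function on $[t_0,t_3]$ that agrees with
$f$ at $t_0,t_1,t_3$. It is obtained by taking $1/\{g(x)-f(t_0)\}$ to be
affine in $1/(x-t_0)$. We have $\rho(g(Q))=\rho(Q)=\rho(f(Q))$, and $\rho$ is
strictly increasing in its third argument. Hence $g(t_2)=f(t_2)$, and (ii)
fails. \qed

\end{document}
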